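\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, natbib}
\usepackage{hyperref}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}

\title{Preference Learning and the Welfare Cost of Strategy-Proof School Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Students who are unsure how well a school suits them can learn at a cost proportional to mutual information. \citet{lee} showed that the Boston mechanism then allocates seats better than Deferred Acceptance (DA) in a market with three schools, identical students and a uniform prior, on part of the parameter range and before deducting learning costs. We prove that every Boston equilibrium yields at least as much welfare, net of learning costs, as every equilibrium of every anonymous strategy-proof mechanism. Priors and marginal costs are arbitrary and may differ across groups of students. The result holds for all parameters in the three-school market, and for any number of schools if the uncertain school is the most selective under DA. With identical students, Lee's stochastic dominance ranking holds in the same generality. The unrestricted statement is false: with four schools, every DA equilibrium can be strictly better than every Boston equilibrium, even under a uniform prior.
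\end{abstract}

\section{Introduction}

Since \citet{as}, much of the debate on school choice has concerned two mechanisms. Deferred Acceptance (DA) makes it safe to report preferences truthfully. The Boston mechanism favors students who rank a school highly, so an application to a popular school has an opportunity cost. That cost invites manipulation, but it also screens out students who care little about the school. If families must spend effort to discover their preferences, the mechanism further determines what they learn and how much they spend on learning it.

\citet{lee} studies this issue with rationally inattentive students and three schools. Two schools have known values $1$ and $0$. The value of the third, $s$, is uniform on $[v,v+1]$ with $v\in(0,1)$. His main result (Proposition 2 and Corollary 2) assumes that, under DA, students acquire some information and $s$ is strictly the most selective school. It states that the probability of attending $s$, as a function of its value, single-crosses its DA counterpart from below under the Boston mechanism. The values of the students who attend $s$ are therefore higher in the sense of first-order stochastic dominance.

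That proof rests on a closed form specific to the uniform prior. The conclusion also leaves open whether students are better off, since a better allocation might be bought with more costly learning. One would like to know whether the Boston mechanism is better net of learning costs, for every prior, all capacities and any number of schools.

We consider one school of uncertain value and any number of schools of known value. Students belong to finitely many groups, each with its own prior and marginal cost of information. Our main result (Proposition~\ref{prop:main}) holds if either $s$ is the most selective school under DA, or there are three schools and the worst is known. Lee's theorem assumes both. Under either condition, every Boston equilibrium gives at least as much net welfare as every equilibrium of any strategy-proof mechanism, and single crossing holds group by group. The gain over DA is strict whenever someone learns under DA and $s$ does not tie in selectivity with the best known school.

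The proof does not solve for equilibrium. A mechanism in effect sells probability of attending $s$, and students pay with their chances at other schools. We prove a law of demand that holds for every prior: at a given or lower price, raising the largest probability on offer raises expected demand (Lemma~\ref{lem:demand}). Together with market clearing, it implies that the range of probabilities under the Boston mechanism contains the range used under any strategy-proof mechanism. A wider range gives both higher net welfare and single crossing (Lemma~\ref{lem:compare}).

The same lemmas give two further results. If every school but the worst known one is oversubscribed in the first round, the Boston mechanism is at least as good as every mechanism with two reports, strategy-proof or not. In Lee's model with equal capacities, it is therefore optimal among all mechanisms of the kind he considers (Proposition~\ref{prop:optimal}). The welfare ranking of Boston and DA also extends to several exchangeable uncertain schools (Proposition~\ref{prop:several}).

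Finally, we disprove the unrestricted statement (Proposition~\ref{prop:reversal}). If $s$ is not the most selective school, the ranking can be strictly reversed in all equilibria as soon as there is a fourth school, or as soon as $s$ can be the worst of three.

\subsection{Related Literature}

The closest paper is \citet{lee}, from which we take the model and the single-crossing criterion. \citet{miralles09} and \citet{acy} show that the Boston mechanism outperforms DA when students know their values and share an ordinal ranking; see \citet{troyan} for the role of priorities. Our welfare comparison, like that of \citet{acy}, lets a student use the Boston mechanism to imitate another allocation. Here ordinal rankings differ, and the imitation must also economize on information. \citet{miralles12} and \citet{tokarski} study optimal allocation without money when values are known. Our example with two uncertain schools reflects Tokarski's observation that mixed bundles can direct goods to agents with high values.

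\citet{chenhe} compare the two mechanisms under a different learning technology and find that the welfare ranking depends on information costs. \citet{bade}, \citet{artemov}, \citet{bucher} and \citet{artemovpan} study learning under strategy-proof mechanisms. We use the cost of \citet{sims} and the optimality conditions of \citet{mm} and \citet{cdl}. With two actions, these are the conditions for a growth-optimal portfolio, a connection that \citet{whitmeyer} uses to obtain prior-free comparative statics. Lemma~\ref{lem:demand} is in that spirit, but compares a menu of two options with a menu of any size.

\section{Model}

There is a unit mass of students and $N=n+1\geq3$ schools $s,1,\dots,n$, whose positive capacities $\lambda_s,\lambda_1,\dots,\lambda_n$ sum to one. Schools $1,\dots,n$ have known values $w_1>\dots>w_n$. Write
$$\Lambda=\lambda_s+\lambda_1<1,\qquad Y=\sum_{j=1}^n\lambda_jw_j.$$
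A student does not observe her value $u$ for school $s$. There are finitely many groups $k$, with masses $\pi_k>0$. In group $k$, values are drawn independently from a nondegenerate distribution $F_k$ on $\mathbb{R}$ with finite mean, and the marginal cost of information is $\mu_k>0$. Each student first learns and then submits a report. She does not see her lottery number, and the mechanism does not see her group.

\subsection{Matching mechanisms}

Under the Boston and DA mechanisms, a report is a rank-order list of all schools. Each student has an independent lottery number $t$, uniform on $[0,1]$, and low numbers are favored. We describe both mechanisms by cutoffs, as in \citet{al} and \citet{agarwal}. A student's \emph{score} at the school in position $i$ of her list is $t$ under DA and $(i-1+t)/N$ under the Boston mechanism. School $j$ admits scores up to a cutoff $c_j\in[0,1]$, and a student attends the first school on her list that admits her. We require $\max_jc_j=1$, so that everyone is assigned. Cutoffs \emph{clear the market} if every school is exactly filled. The usual algorithms produce such cutoffs, with cutoff $1$ for a school that fills last.

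Under the Boston mechanism, let $\alpha_j=\min\{1,Nc_j\}$ be the probability of admission to $j$ when it is ranked first. If $\alpha_j<1$, school $j$ admits only students who rank it first.

More generally, a \emph{mechanism} has a finite set of reports. Given their distribution, it assigns a lottery over schools to each report, and fills all seats. It is \emph{strategy-proof} if reports are rank-order lists and the truthful list is always optimal for a student who knows $u$. DA is an example.

\subsection{Information acquisition}

A report yields an \emph{option} $o=(x,y)$, where $x$ is the probability of attending $s$ and $y$ is the expected payoff from the other schools. Its payoff is $U_o=xu+y$. The available options form a \emph{menu}. Signals can be taken to recommend reports, so a strategy is a conditional distribution $\sigma(o\mid u)$. Omitting the group index, a student solves
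$$\max_\sigma\ \E\sum_o\sigma(o\mid u)U_o-\mu I(\sigma),$$
where $I(\sigma)$ is the mutual information between $u$ and her report. She \emph{learns} if $I(\sigma)>0$. An option is \emph{used} if it is chosen with positive probability.

For a distribution $P$ on the menu, let $Z_P=\sum_oP(o)e^{U_o/\mu}$ and $L(P)=\E\ln Z_P$. The next lemma is standard \citep{mm,cdl}. The Appendix includes a proof for general priors, along with all other omitted proofs.

\begin{lemma}\label{lem:logit}
A strategy is optimal if and only if, almost surely,
\begin{equation}\label{eq:logit}
\sigma(o\mid u)=P(o)e^{U_o/\mu}/Z_P
\end{equation}
for a maximizer $P$ of $L$. In that case $P$ is the distribution of choices, and:
\begin{enumerate}
\item $\E[e^{U_o/\mu}/Z_P]\leq1$ for every option $o$, used or not;
\item each used option $o$ maximizes $x\,\E[u\mid o]+y$ over the menu;
\item if the menu has two options, with different $x$, the optimal strategy is unique.
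\end{enumerate}
\end{lemma}

By \eqref{eq:logit}, the choice among reports that yield the same option is independent of $u$, so such reports can be merged. We use \eqref{eq:logit} to define, for every real $u$, the probability of attending $s$:
$$g(u)=\sum_o\sigma(o\mid u)x_o.$$
We call $\E g$ the student's \emph{demand}.

\section{Equilibrium Analysis}

An \emph{equilibrium} consists of a strategy for each group that is optimal for the menu these strategies generate. For Boston and DA, the menu may come from any market-clearing cutoffs. Every equilibrium is an \emph{outcome}, by which we mean a menu and optimal strategies under which the population averages of $x$ and $y$ are $\lambda_s$ and $Y$. Its welfare, net of information costs, is
$$W=Y+\sum_k\pi_k\big(\E_k[u\,g_k(u)]-\mu_kI(\sigma_k)\big).$$

Two options $(l,y_l)$ and $(h,y_h)$ with $l<h$ have \emph{range} $[l,h]$ and \emph{price} $p=(y_l-y_h)/(h-l)$. An outcome is \emph{binary} if its menu contains two such options and no other option is used. Both options have the same value of $y+px$, so averaging over students shows that both satisfy
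\begin{equation}\label{eq:budget}
y+px=Y+p\lambda_s.
\end{equation}

\subsection{Demand and welfare}

The first lemma says that demand rises when the top of the range is raised, provided that the new top option is not more expensive at the margin. The new menu may contain any number of intermediate options.

\begin{lemma}\label{lem:demand}
Let $d$ be a student's demand from a two-option menu with range $[l,h]$ and price $p$. Let $\tilde d$ be her demand under an optimal strategy for a second menu.
\begin{enumerate}
\item Suppose the second menu contains $(\tilde h,\tilde y)$ with $\tilde h>h$, and every option she uses in it satisfies $l\leq x\leq\tilde h$ and $y+px\leq\tilde y+p\tilde h$. Then $\tilde d\geq d$, strictly if $d>l$.
\item Suppose the second menu contains $(\tilde l,\tilde y)$ with $\tilde l<l$, and every option she uses in it satisfies $\tilde l\leq x\leq h$ and $y+px\leq\tilde y+p\tilde l$. Then $\tilde d\leq d$, strictly if $d<h$.
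\end{enumerate}
\end{lemma}

\begin{proof}
In Part 1 we have $\tilde d\geq l$, so it suffices to rule out that $d>l$ and $\tilde d\leq d$. Suppose both hold. Let $f(x)=e^{x(u-p)/\mu}$ and
$$\phi=\frac{f(h)-f(l)}{(h-l)f(l)},\qquad\tilde\phi=\frac{f(\tilde h)-f(l)}{(\tilde h-l)f(l)}.$$
Convexity of $f$ gives $\tilde\phi\geq\phi$, strictly when $u\neq p$.

For the first menu, $Z_P=e^{(y_l+pl)/\mu}f(l)(1+(d-l)\phi)$. Applying Lemma~\ref{lem:logit}(1) to its lower option gives $\E[1/(1+(d-l)\phi)]\leq1$. Since $d>l$,
\begin{equation}\label{eq:first}
\E\frac{\phi}{1+(d-l)\phi}\geq0.
\end{equation}
For the second menu, with choice distribution $\tilde P$, the hypothesis and convexity give
$$e^{-(\tilde y+p\tilde h)/\mu}Z_{\tilde P}\leq\sum_o\tilde P(o)f(x_o)\leq f(l)\big(1+(\tilde d-l)\tilde\phi\big).$$
Applying Lemma~\ref{lem:logit}(1) to $(\tilde h,\tilde y)$ gives $\E[(1+(\tilde h-l)\tilde\phi)/(1+(\tilde d-l)\tilde\phi)]\leq1$. Since $\tilde d\leq d<\tilde h$,
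\begin{equation}\label{eq:second}
\E\frac{\tilde\phi}{1+(\tilde d-l)\tilde\phi}\leq0.
\end{equation}
Where its denominator is positive, $z/(1+\delta z)$ is strictly increasing in $z$ and nonincreasing in $\delta$. Also, $1+\delta\phi>0$ for all $\delta\in[0,h-l]$. The integrand in \eqref{eq:second} is therefore at least that in \eqref{eq:first}, and strictly larger when $u\neq p$. As the prior is nondegenerate, this is a contradiction.

The argument did not use $x\in[0,1]$. Part 2 follows by changing the signs of $x$, $u$ and $p$.
\end{proof}

We say that $g$ \emph{single-crosses $\tilde g$ from below} if $g(u)\geq\tilde g(u)$ implies $g(u')>\tilde g(u')$ for all $u'>u$. The second lemma ranks two outcomes by their ranges alone, whatever their prices.

\begin{lemma}\label{lem:compare}
Take a binary outcome with range $[l,h]$, and a second outcome, marked by tildes, whose used options all have $x\in[l,h]$.
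\begin{enumerate}
\item $W\geq\tilde W$, with equality only if $g_k=\tilde g_k$ almost surely for every $k$.
\item Each $g_k$ either coincides with $\tilde g_k$ or single-crosses it from below.
\item If the second outcome uses an option with $l<x<h$, then $W>\tilde W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the binary outcome, a student of group $k$ can draw an option $(x,y)$ from $\tilde\sigma_k$ and then choose the upper option with probability $(x-l)/(h-l)$. She then attends $s$ with probability $\tilde g_k(u)$. Her signal is a garbling of $\tilde\sigma_k$, so by \eqref{eq:budget} she obtains at least
$$Y+p\lambda_s+\E_k[(u-p)\tilde g_k(u)]-\mu_kI(\tilde\sigma_k).$$
Since $\sum_k\pi_k\E_k\tilde g_k=\lambda_s$, these bounds average to $\tilde W$. If $W=\tilde W$, the imitation is optimal for every group, and Lemma~\ref{lem:logit}(3) gives $g_k=\tilde g_k$ almost surely. This proves Part 1.

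Differentiating \eqref{eq:logit} shows that $\mu_k$ times the derivative of the attendance probability is the variance of $x$ given $u$. Hence
$$\mu_kg_k'=(g_k-l)(h-g_k),\qquad
\mu_k\tilde g_k'=(\tilde g_k-l)(h-\tilde g_k)-\sum_o\tilde\sigma_k(o\mid u)(x_o-l)(h-x_o).$$
If $\tilde\sigma_k$ uses only $x\in\{l,h\}$, the two functions solve the same differential equation, so they coincide or never meet. Otherwise the last sum is positive for every $u$, and $g_k-\tilde g_k$ has a positive derivative at each of its zeros. This proves Part 2. In the latter case there is at most one zero. Since $F_k$ is nondegenerate, Part 3 follows from Part 1.
\end{proof}

\subsection{Equilibrium under costly information acquisition}

We will need only one of the following conditions.
\begin{itemize}
\item[(C1)] In some DA equilibrium, $c_s\leq c_j$ for all $j$.
\item[(C2)] There are three schools, and $u>w_2$ almost surely in every group.
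\end{itemize}
Lee's model satisfies (C2) for all parameter values.\footnote{Lee allows only the lists $(s,1,2)$ and $(1,s,2)$. When $c_2=1$ and $u>w_2$, every other list is weakly dominated by one of these, so his equilibria are equilibria here.} To express (C1) in terms of primitives, let $Q(q)$ be aggregate demand from a two-option menu with range $[0,q]$ and price $w_1$.

\begin{proposition}\label{prop:exist}
The Boston and DA mechanisms each have an equilibrium. Condition (C1) holds if and only if $Q(\Lambda)\geq\lambda_s$. With one group, this is equivalent to
$$\E\frac{\rho-1}{\lambda_1+\lambda_s\rho}\geq0,\qquad\text{where }\rho=e^{\Lambda(u-w_1)/\mu}.$$
\end{proposition}

Thus (C1) places no restriction on the number, values or relative sizes of the schools below school $1$. The next lemma identifies ranges and prices.

\begin{lemma}\label{lem:prices}
In equilibrium, the following hold.
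\begin{enumerate}
\item Under either mechanism, a list that is optimal at a value $u$ gives probability zero to every school that is strictly worse at $u$ than some school with cutoff $1$.
\item Under DA, $c_1\leq\Lambda$. If $c_s\leq c_j$ for all $j$, the outcome is binary with range $[0,c_s]$ and price $w_1$.
\item Under the Boston mechanism, if $\alpha_s<1$, the outcome is binary with range $[0,\alpha_s]$. If $\alpha_s<\Lambda$, its price exceeds $w_1$.
\item Under the Boston mechanism, if $\alpha_s=1$ and (C2) holds, the outcome is binary with a range $[l,1]$ and a price below $w_1$.
\end{enumerate}
\end{lemma}

For Part 3, the intuition is that a student who ranks $s$ first gives up a chance at school $1$ that is larger than the chance she gains at $s$. Under DA she trades the two chances one for one.

\subsection{The efficiency loss of strategy-proof mechanisms}

We now state the main result.

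\begin{proposition}\label{prop:main}
Assume (C1) or (C2). Let $B$ be any equilibrium of the Boston mechanism, and let $D$ be any equilibrium of DA or of another strategy-proof mechanism.
\begin{enumerate}
\item $W^B\geq W^D$.
\item For every group $k$, $g_k^B$ either coincides with $g_k^D$ or single-crosses it from below.
\item If $D$ is a DA equilibrium in which some group learns and $c_s\neq c_1$, then $W^B>W^D$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:fosd}
If, in addition, there is one group, then
$$\int_{(-\infty,z]}g^B\,dF\leq\int_{(-\infty,z]}g^D\,dF\qquad\text{for every }z.$$
Unless $g^B$ and $g^D$ coincide, the inequality is strict whenever $0<F(z)<1$, and $W^B>W^D$. They do not coincide under the hypothesis of Part 3.
\end{corollary}

Lee's Proposition 2 and Corollary 2 are the allocation statements in the case of three schools, one group, a uniform prior, learning under DA, and $c_s<c_1$. Corollary~\ref{cor:fosd} also covers the cases he sets aside, in which school $1$ is the more selective or nobody learns under DA.

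To see why the result holds, suppose that $s$ is the most selective school. If the Boston mechanism offered a smaller chance at $s$ than DA does, it would also charge a higher price. By the law of demand, it could not then fill $s$. So it offers a weakly larger chance, and a student can reproduce her DA probabilities of attending $s$ with a weakly noisier, cheaper signal. The price she pays takes the form of seats at schools that everyone values equally, and it cancels in the aggregate.

\subsection{Other mechanisms and several uncertain schools}

The law of demand also permits a comparison with manipulable mechanisms.

\begin{proposition}\label{prop:optimal}
Suppose a Boston equilibrium has $\alpha_j<1$ for every school $j\neq n$. Then Parts 1 and 2 of Proposition~\ref{prop:main} hold for every outcome $D$ that uses at most two options. The supposition holds in Lee's model with equal capacities, for all $v\in(0,1)$ and $\mu>0$.
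\end{proposition}

A mechanism in Lee's model asks for one of two lists. With equal capacities, no such mechanism improves on the Boston mechanism, either in net welfare or in the allocation of $s$.

Next, replace $s$ by schools $s_1,\dots,s_J$, each with capacity $\lambda_s/J$. Let each $F_k$ be a nondegenerate, exchangeable distribution of $(u_1,\dots,u_J)$ with finite means. Students may learn anything about this vector. Call an equilibrium \emph{symmetric} if the uncertain schools have a common cutoff $c_s$.

\begin{proposition}\label{prop:several}
Both mechanisms have symmetric equilibria. If some symmetric DA equilibrium has $c_s\leq c_j$ for all $j$, then every symmetric Boston equilibrium gives at least as much net welfare as every symmetric DA equilibrium.
\end{proposition}

\subsection{When the ranking is reversed}

\begin{proposition}\label{prop:reversal}
Each of the following classes contains a market with one group in which, for all sufficiently small $\mu>0$, every DA equilibrium has strictly higher welfare than every Boston equilibrium, both net and gross of information costs:
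\begin{enumerate}
\item four schools, with $u>w_3$ almost surely and $\E u>w_1$;
\item four schools and a uniform prior;
\item three schools;
\item three schools, with $s$ the most selective under DA and school $2$ surely the worst, but with the values of both $s$ and $1$ uncertain.
\end{enumerate}
\end{proposition}

Parts 1 and 3 show that neither requirement in (C2) can be dropped. Part 2 shows that a uniform prior cannot replace the two conditions. Part 4 shows that Proposition~\ref{prop:main} does not extend to arbitrary uncertainty about a second school.

The form of the cost also matters. Let $(\lambda_s,\lambda_1,\lambda_2)=(\frac18,\frac34,\frac18)$ and $(w_1,w_2)=(1,0)$. Let $u=12$ with probability $\frac16$ and $u=\frac12$ otherwise, and suppose that every informative signal costs $\frac14$. Full learning is a DA equilibrium: it gives $c_s=\frac34$, so information is worth $\frac5{16}$. No learning, with everyone ranking $s$ first, is a Boston equilibrium: the options are $(\frac18,\frac34)$ and $(0,1)$, so information is worth only $\frac5{32}$. Net welfare is $2$ in the first equilibrium and $\frac{101}{96}$ in the second.

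\section{Conclusion}

The advantage of the Boston mechanism found by \citet{lee} does not depend on the uniform prior, on identical students or on an interior equilibrium. It survives the deduction of learning costs and holds against all strategy-proof mechanisms. It extends to any number of schools when the uncertain school is the most selective, and can otherwise be reversed with four. Our conditions are sufficient, and we do not claim that they are necessary in a given market. The comparison is utilitarian, and it assumes that students have equal priority and learn before lottery numbers are revealed.

\appendix
\section{Appendix}

A positive affine change of all values, with the corresponding rescaling of each $\mu_k$, does not affect behavior or welfare rankings. We use this to normalize values when convenient.

\subsection{Proof of Lemma~\ref{lem:logit}}

Let $\sigma_P$ be the right side of \eqref{eq:logit}, let $\bar\sigma=\E\sigma(\cdot\mid u)$, and let $K$ denote relative entropy. Whenever the support of $P$ contains that of $\bar\sigma$, expanding the logarithms gives
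$$\frac1\mu\E\sum_o\sigma(o\mid u)U_o-I(\sigma)=L(P)-\E K\big(\sigma(\cdot\mid u)\,\|\,\sigma_P(\cdot\mid u)\big)+K(\bar\sigma\,\|\,P).$$
Taking $P=\bar\sigma$ bounds the left side by $L(\bar\sigma)$, with equality exactly when $\sigma=\sigma_{\bar\sigma}$. Taking $\sigma=\sigma_P$ makes it at least $L(P)$, with equality exactly when $\bar\sigma=P$. This proves the characterization.

For Part 1, let $R=e^{U_o/\mu}/Z_P$. Moving weight $\varepsilon$ from $P$ to $o$ cannot raise $L$, so $\E[\varepsilon^{-1}\ln(1+\varepsilon(R-1))]\leq0$. As $\varepsilon$ decreases from $\frac12$ to $0$, the integrand is bounded below and increases to $R-1$. Hence $\E R\leq1$. Part 2 holds because replacing one report by another does not raise mutual information. In Part 3, the two payoffs differ with positive probability, so $L$ is strictly concave.

\subsection{Proof of Lemma~\ref{lem:prices}}

By Lemma~\ref{lem:logit}(2), every used list is optimal at its posterior mean. In particular, it maximizes $y$ among lists with the same $x$.

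\medskip\noindent(\underline{Part 1}) Under DA, an optimal list gives a best admitting school for almost every $t$, which proves the claim. Under the Boston mechanism, suppose that a list gives school $i$ with positive probability, and that a strictly better school $j$ has cutoff $1$. Then $j$ is ranked below $i$. Let $i'$ be the best among $j$ and the schools below $i$ that the list gives with positive probability. School $i'$ would admit the student for sure in the position of $i$. Exchanging $i$ and $i'$ is thus a strict improvement.

\medskip\noindent(\underline{Part 2}) Almost every student with $t\leq c_1$ attends $s$ or $1$, so $c_1\leq\Lambda$. If $c_s$ is the lowest cutoff, students with $t\leq c_s$ obtain their first choice. Hence $x=c_s$ for lists that start with $s$, and $x=0$ for the others. With $w(t)=\max\{w_j:c_j\geq t\}$, the largest values of $y$ in these two classes are $\int_{c_s}^1w(t)\,dt$ and $\int_0^1w(t)\,dt$. They differ by $c_sw_1$.

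\medskip\noindent(\underline{Part 3}) Let $h=\alpha_s$. Lists that start with $s$ give $x=h$, and the others give $x=0$. So the outcome is binary, with options $(0,y_0)$ and $(h,y_h)$ that maximize $y$ in each class. A mass $r=\lambda_s/h$ ranks $s$ first.

Suppose $h<\Lambda$. Then $\alpha_1>h$. Indeed, if $\alpha_1<1$, school $1$ is filled by students who rank it first, so
$$\alpha_1(1-r)\geq\lambda_1>h-\lambda_s=h(1-r).$$
Take a list that gives $(h,y_h)$, and let $\omega(t)$ be the value of the school it gives at $t>h$. Exchange $s$ and $1$ in this list. For $t\leq\alpha_1$, the new list gives school $1$. For $t>\alpha_1$, both $s$ and $1$ reject the student in every position, so her assignment is unchanged. Therefore
$$y_0\geq y_h+hw_1+\int_h^{\alpha_1}(w_1-\omega(t))\,dt.$$
If the integral were zero, school $1$ would admit students who do not rank it first. Then $\alpha_1=1$, $y_h=(1-h)w_1$ and $y_0=w_1$, so nobody would attend school $2$. Thus the integral is positive and the price exceeds $w_1$.

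\medskip\noindent(\underline{Part 4}) Normalize $(w_1,w_2)=(1,0)$. Posterior means are positive and school $2$ is filled, so by Part 1 only school $2$ has cutoff $1$. Moving it to the bottom of a list either leaves the assignment unchanged or replaces school $2$ by a better school. Every used list therefore gives the same lottery as $(s,1,2)$ or $(1,s,2)$. The first gives the option $(1,0)$. The second gives $(l,y)$ with $l+y<1$, because school $2$ is filled. The price is $y/(1-l)<1$.

\subsection{Proof of Proposition~\ref{prop:exist}}

Temporarily allow all $c\in[0,1]^N$, and give an unassigned student payoff zero. Options are continuous in $c$. So is the mass $M_j(P,c)$ assigned to $j$ when the groups' lists have distributions $P=(P_k)$. Each $L_k(P_k,c)$ is continuous, and concave in $P_k$. Fix $\varepsilon>0$. Kakutani's theorem gives $(P,c)$ such that each $P_k$ maximizes $L_k(\cdot,c)$ and each $c_j$ is the point of $[0,1]$ nearest to $c_j+\lambda_j+\varepsilon-M_j$.

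No cutoff is zero, since $c_j=0$ implies $M_j=0$. Hence $M_j\leq\lambda_j+\varepsilon$, with equality if $c_j<1$. As $\sum_jM_j\leq1$, some cutoff is $1$, and so $\sum_jM_j=1$. A limit point as $\varepsilon\to0$ has $M_j=\lambda_j$ for all $j$. By Lemma~\ref{lem:logit}, it is an equilibrium.

The function $Q$ is nondecreasing by Lemma~\ref{lem:demand}(1). It is continuous by Lemma~\ref{lem:logit}(3) and the maximum theorem. Under (C1), Lemma~\ref{lem:prices}(2) gives $\lambda_s=Q(c_s)\leq Q(\Lambda)$.

Conversely, suppose $Q(\Lambda)\geq\lambda_s$. Since $Q(\lambda_s)\leq\lambda_s$, there is $q\in[\lambda_s,\Lambda]$ with $Q(q)=\lambda_s$. Set $c_s=q$ and $c_j=\lambda_s+\lambda_1+\dots+\lambda_j$. The lists $(s,1,\dots,n)$ and $(1,s,2,\dots,n)$ give options with range $[0,q]$ and price $w_1$, and every other list is weakly dominated by one of them. Optimal choice between the two fills $s$. The remaining students with $t\leq\Lambda$ fill school $1$, and those with $t\in(c_{j-1},c_j]$ fill school $j\geq2$. So (C1) holds.

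With one group, $Q(\Lambda)/\Lambda$ maximizes the strictly concave function $r\mapsto\E\ln(1-r+r\rho)$. The displayed condition says that its derivative at $r=\lambda_s/\Lambda$ is nonnegative.

\subsection{Proofs of Proposition~\ref{prop:main} and Corollary~\ref{cor:fosd}}

Call $(\tilde h,\tilde y)$ a \emph{top option} of a menu if it belongs to the menu and every option satisfies
\begin{equation}\label{eq:top}
x\leq\tilde h\qquad\text{and}\qquad y+w_1x\leq\tilde y+w_1\tilde h.
\end{equation}
Under a strategy-proof mechanism, the list $(s,1,\dots,n)$ is optimal for all $u>w_1$. Letting $u\to\infty$ and $u\downarrow w_1$ shows that it gives a top option. Denote this option of $D$ by $(h^D,y^D)$.

\medskip\noindent(\underline{Step 1}) \emph{If there is a binary outcome with range $[0,h]$ and price $p\geq w_1$, then a top option of any outcome has $\tilde h\leq h$.}

Since $p\geq w_1$, \eqref{eq:top} implies $y+px\leq\tilde y+p\tilde h$. If $\tilde h>h$, Lemma~\ref{lem:demand}(1) shows that every group demands at least as much as in the binary outcome, and that groups with positive demand there demand strictly more. This is impossible, since both aggregate demands equal $\lambda_s>0$.

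\medskip\noindent(\underline{Step 2}) \emph{We have $h^D\leq\Lambda$.}

Under (C1), this follows from Lemma~\ref{lem:prices}(2) and Step 1. Under (C2), normalize $(w_1,w_2)=(1,0)$, and let $(l^D,y')$ be the option of the list $(1,s,2)$ in $D$. By strategy-proofness, the convex function $V(u)=\max_oU_o$ equals $l^Du+y'$ on $(0,1]$ and $h^Du+y^D$ on $[1,\infty)$. Each used option is a supporting line of $V$ at a positive posterior mean. It therefore satisfies
\begin{equation}\label{eq:line}
l^D\leq x\leq h^D\qquad\text{and}\qquad x+y=V(1)=l^D+y'=h^D+y^D.
\end{equation}
Averaging over students gives $V(1)=\Lambda$. Since $y^D\geq0$, we get $h^D\leq\Lambda$.

\medskip\noindent(\underline{Step 3}) \emph{The outcome $B$ is binary, and its range contains every $x$ used in $D$.}

Suppose first that $\alpha_s<1$. By Lemma~\ref{lem:prices}(3), the range is $[0,\alpha_s]$. If $\alpha_s\geq\Lambda$, Step 2 gives $h^D\leq\alpha_s$. If $\alpha_s<\Lambda$, the price exceeds $w_1$, and Step 1 gives the same inequality.

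Suppose next that $\alpha_s=1$. Then $(1,0)$ is a top option of $B$, because $y\leq(1-x)w_1$ for every option. Under (C1), Lemma~\ref{lem:prices}(2) and Step 1 would give $1\leq\Lambda$. So (C2) holds, and by Lemma~\ref{lem:prices}(4), $B$ has a range $[l,1]$ and a normalized price $p<1$. By \eqref{eq:line}, every option used in $D$ satisfies
$$y+px=V(1)-(1-p)x\leq y'+pl^D.$$
If $l^D<l$, Lemma~\ref{lem:demand}(2) shows that every group demands weakly less in $D$ than in $B$, and strictly less if its demand in $B$ is below $1$. Both aggregate demands equal $\lambda_s<1$, so this is impossible. Hence $l^D\geq l$.

Parts 1 and 2 of the proposition now follow from Lemma~\ref{lem:compare}.

\medskip\noindent(\underline{Step 4}) \emph{Under the hypothesis of Part 3, $D$ uses some $x$ in the interior of the range $[l,h]$ of $B$.}

Suppose not. By \eqref{eq:logit}, a group that learns uses two different values of $x$, so it uses both $l$ and $h$. Under DA, $h^D=c_s$. Thus $h\leq c_s\leq\Lambda<1$, and Step 3 gives $l=0$ and $h=c_s$.

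If $h<\Lambda$, the price of $B$ exceeds $w_1$. The outcome $D$ is binary with the same range, and its price is at most $w_1$ by \eqref{eq:top}. Applying Lemma~\ref{lem:compare}(1) in both directions gives $g_k^B=g_k^D$ almost surely. A group that learns in $D$ then has the same strategy, and the same interior choice distribution, in both outcomes. By \eqref{eq:logit} the two prices are equal, a contradiction.

If $h=\Lambda$, then $c_1<c_s=\Lambda$, by Lemma~\ref{lem:prices}(2) and $c_1\neq c_s$. The seats at $s$ and $1$, of total mass $\Lambda$, all go to students with $t\leq\Lambda$. So almost every student with $t\in(c_1,\Lambda]$ attends $s$. Since $t$ is independent of the list, every used option has $x\geq\Lambda-c_1>0$. This contradicts the use of $x=0$.

Part 3 follows from Lemma~\ref{lem:compare}(3).

\medskip
For the corollary, $g^B-g^D$ is continuous and has mean zero. If it is not identically zero, single crossing makes it negative below some point and positive above that point. Its integral over $(-\infty,z]$ is then negative whenever $0<F(z)<1$, and $W^B>W^D$ by Lemma~\ref{lem:compare}(1). Under the hypothesis of Part 3, Step 4 and the proof of Lemma~\ref{lem:compare} show that $g^B-g^D$ has at most one zero.

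\subsection{Proof of Proposition~\ref{prop:optimal}}

Normalize $w_n=0$, so that $y\geq0$ for every option. By Lemma~\ref{lem:prices}(3), the Boston outcome has range $[0,h]$ with $h=\alpha_s$. A student rejected by $s$ can only attend school $n$, so its upper option is $(h,0)$. By \eqref{eq:budget}, $Y=p(h-\lambda_s)$, and hence $p>0$.

By Lemma~\ref{lem:compare}, it suffices to show that $D$ uses no $x>h$. This is clear if it uses a single value of $x$, which must be $\lambda_s$. Otherwise it is binary, with an upper option $(\tilde h,\tilde y)$ and a price $\tilde p$. If $\tilde h>h$, then \eqref{eq:budget} gives
$$\tilde p(\tilde h-\lambda_s)=Y-\tilde y\leq p(h-\lambda_s)<p(\tilde h-\lambda_s).$$
So $\tilde p<p$, and both options used in $D$ satisfy $y+px\leq\tilde y+p\tilde h$. Lemma~\ref{lem:demand}(1) now contradicts market clearing, as in Step 1 above.

In Lee's model with equal capacities, $Y=\lambda_s=\frac13$, and the Boston outcome is binary by Lemma~\ref{lem:prices}. If $\alpha_s=1$, its upper option is $(1,0)$, so \eqref{eq:budget} gives $p=\frac12$. At weight $\frac12$ on this option, the derivative of $L$ is
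$$2\,\E\tanh\frac{(1-l)(u-\frac12)}{2\mu}>0,$$
because $u-\frac12$ is symmetric about $v>0$. More than half of the students would then attend $s$. So $\alpha_s<1$. If $\alpha_1=1$, the lower option is $(0,1)$, and \eqref{eq:budget} gives $p=2>v+1$. Nobody would then attend $s$. So $\alpha_1<1$.

\subsection{Proof of Proposition~\ref{prop:several}}

With a common cutoff, a student rejected by one uncertain school is rejected by all those she ranks lower. Each list thus has payoff $xu_i+y$ for some $i$, and the menu is invariant under permutations of the index $i$. Define demand, range, price and top options through $(x,y)$ as before.

The function $L$ is concave and invariant under these permutations. Averaging a maximizer over them gives a symmetric maximizer with the same demand. The fixed-point argument for Proposition~\ref{prop:exist} can therefore be restricted to symmetric $P$ and $c$, which gives existence.

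For symmetric $P$ and any $p$,
$$Z_P=\sum_{(x,y)}P(x,y)e^{(y+px)/\mu}f(x),\qquad\text{where }f(x)=\frac1J\sum_{i=1}^Je^{x(u_i-p)/\mu}.$$
Averaging Lemma~\ref{lem:logit}(1) over $i$ gives $\E[e^{(y+px)/\mu}f(x)/Z_P]\leq1$. The function $f$ is positive and convex, and strictly convex with positive probability. These are the only facts used to prove Lemma~\ref{lem:demand}(1), which thus holds for any optimal strategies in the two menus.

The inequality in Lemma~\ref{lem:compare}(1) holds when the imitating student keeps the index $i$ that she draws. The proofs of Lemma~\ref{lem:prices}(2) and (3) apply with $s$ read as an uncertain school and $r$ as the total mass ranking one first. In a symmetric DA equilibrium, a list starting with $(s_i,1,\dots,n)$ has the largest $x$ and is optimal at $u_1=\dots=u_J=w_1$, so it gives a top option. Steps 1--3 of the proof of Proposition~\ref{prop:main}, in case (C1), now give the result.

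\subsection{Proof of Proposition~\ref{prop:reversal}}

It suffices to prove the strict ranking for all equilibria with free information. To see this, take equilibria along a sequence $\mu\to0$. Along a subsequence, the cutoffs converge and the strategies converge weak-$*$ in $L^\infty(F)$. Market clearing is preserved. Every strategy costs at most $\mu\ln N!$, so the limit strategy chooses an optimal list for almost every value, and both net and gross welfare converge to its welfare. A sequence of pairs violating the ranking would therefore give such a pair with free information.

Below, information is free, and $y^*$ is the largest $y$ on the Boston menu.

\medskip\noindent(\underline{Part 1}) Let $(\lambda_s,\lambda_1,\lambda_2,\lambda_3)=(0.1,0.05,0.1,0.75)$ and $w=(5,1,0)$, so $Y=0.35$. Let $u=\frac12,4,20$ with probabilities $\frac12,\frac14,\frac14$.

Under DA, type $20$ takes $s$ and the others take school $1$, up to $c_1=\frac1{15}$. Types $4$ and $20$ then take $s$, up to $c_s=\frac7{30}$. Meanwhile type $\frac12$ takes a mass $\frac1{12}<\lambda_2$ of school $2$. So type $20$ holds $\frac7{12}$ of the seats at $s$, and type $4$ holds the rest.

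Under the Boston mechanism, each student of type $\frac12$ obtains at least $y^*$, and together they obtain at most $Y+\lambda_s/2=0.4$. Hence $y^*\leq0.8$. If $\alpha_s=1$, types $4$ and $20$ obtain at least $u$, so they have $x\geq0.8$. If $0.2<\alpha_s<1$, they all rank $s$ first, since $4\alpha_s>y^*$. Either case overfills $s$. So $\alpha_s\leq0.2$, and type $20$ holds at most half of the seats at $s$. Welfare is strictly lower than under DA.

\medskip\noindent(\underline{Part 2}) Let $(\lambda_s,\lambda_1,\lambda_2,\lambda_3)=(0.4,0.01,0.05,0.54)$ and $w=(26,0.8,0)$, so $Y=0.3$. Let $u$ be uniform on $[-1,1]$. Since $\lambda_3>\frac12$, some positive types attend school $3$. By Lemma~\ref{lem:prices}(1), under either mechanism $c_3=1$ and negative types do not attend $s$.

Under DA, everyone prefers school $1$, so $c_2$ and $c_s$ exceed $c_1$. Types above $0.8$ attend $s$ when $c_1<t\leq c_s$. Types in $(0,0.8)$ do so only when $c_2<t\leq c_s$, which is strictly less likely. It remains to show that the Boston mechanism gives all positive types the same $x$.

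Let $V(u)=\max_oU_o$ on the Boston menu. Its derivative is almost everywhere the chosen $x$. So $V=y^*$ on $[-1,0]$ and $V(1)=y^*+2\lambda_s$. Negative types have $y=y^*$, all types have $0\leq y\leq y^*$, and $y$ averages $0.3$. Thus $0.3\leq y^*\leq0.6$. It follows that $\alpha_1\leq0.6/26<\lambda_2\leq\alpha_2\leq0.75$.

Consequently $y=26\alpha_1$ for lists starting with $1$, $y=0.8\alpha_2$ for lists starting with $2$, and $y=0$ otherwise. If $0.8\alpha_2>26\alpha_1$, all negative types rank $2$ first. Then $\alpha_2\leq0.1$ and $y^*\leq0.08$, a contradiction. So $y^*=26\alpha_1$.

Since $V(1)\geq1.1$ and $V$ has slope at most one, $V(u)>u$ on $[0,1]$. No positive type therefore ranks $s$ first. Among the remaining lists, $(1,s,2,3)$ has the largest $y$. It also has the largest $x$, because $\alpha_1<\alpha_2<\alpha_3$. All positive types choose its option, as required.

\medskip\noindent(\underline{Part 3}) Let capacities be equal and $w=(1,0)$. Let $u=-2$ with probability $\frac34$ and $u=\frac12$ otherwise. Some low types must attend $s$, so $c_s=1$ under either mechanism, by Lemma~\ref{lem:prices}(1). Under DA, $c_1=\frac13$, and high types attend $s$ with probability $\frac23$.

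Under the Boston mechanism, they attend $s$ with probability $1-\alpha_1$. Here $\alpha_1\geq\frac13$, with equality only if everyone ranks school $1$ first. In that case $\alpha_2=1$, and low types attend $s$ with average probability $(\frac13-\frac16)/\frac34=\frac29$. Their payoff is $\frac13-\frac49<0$, whereas ranking school $2$ first gives $0$. Hence $\alpha_1>\frac13$, and strictly fewer high types attend $s$ than under DA.

\medskip\noindent(\underline{Part 4}) Let $\lambda_s=\lambda_1=\frac14$ and $w_2=0$. The values of $(s,1)$ are $(2,1)$ with probability $\frac34$ and $(\frac14,\frac12)$ otherwise. Under DA, $c_s=\frac13$ and $c_1=\frac12$. The two types obtain $\frac56$ and $\frac14$, so welfare is $\frac{22}{32}$.

Under the Boston mechanism, only the lists $(s,1,2)$ and $(1,s,2)$ matter, as in the proof of Lemma~\ref{lem:prices}(4). Let $r$ be the mass ranking $s$ first, and consider the first type. If $r\leq\frac14$, she can obtain $s$ for sure. If $\frac14<r<\frac34$, the two lists give her $\frac1{2r}$ and $\frac1{4(1-r)}$. If $r\geq\frac34$, they give her $1-\frac1{4r}$ and $1$. She thus strictly prefers ranking $s$ first if $r<\frac23$, and ranking $1$ first if $r>\frac23$. As her type has mass $\frac34$, equilibrium requires $r=\frac23$. The two types obtain $\frac34$ and $\frac38$, so welfare is $\frac{21}{32}$.

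\end{document}
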